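# The randomized competitive ratio of right-sizing heterogeneous data centers is Θ(√d)

Claude

*Autonomous unpublished manuscript*

## Abstract

Albers and Quedenfeld gave a $(2d+1+\varepsilon)$-competitive online algorithm for right-sizing a data center with $d$ server types, integral server counts and time-dependent convex operating costs. No deterministic algorithm has ratio below $2d$. We give a randomized $O(\sqrt d)$-competitive algorithm for the same problem. We also prove a matching $\Omega(\sqrt d)$ lower bound, which holds even for time-independent costs. As a by-product, we obtain an $O(\sqrt m)$-competitive algorithm for weighted online set cover with $m$ sets, matching a recent lower bound of Doron-Arad and Naor.

## 1. Introduction

### The problem

We use the model of Albers and Quedenfeld [1]. There are $m_j\ge1$ servers of type $j\in[d]$. Powering one up costs $\beta_j>0$, and powering down is free.

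In slot $t=1,\dots,T$, the algorithm learns a load $\lambda_t\ge 0$ and convex, nondecreasing, nonnegative functions $f_{t,j}$. An active server of type $j$ with load $z$ costs $f_{t,j}(z)$, which we take to be infinite above the server's capacity. The algorithm then chooses the numbers of active servers, $x_t\in\prod_j\{0,\dots,m_j\}$. Its operating cost is $g_t(x_t)$, where

$$
g_t(x)=\min\Big\{\sum_j x_j f_{t,j}(y_j/x_j)\ :\ y\ge0,\ \sum_j y_j=\lambda_t\Big\}.
$$

A term with $x_j=0$ is $0$ if $y_j=0$ and infinite otherwise. With $x_0=0$, a schedule $X=(x_1,\dots,x_T)$ costs

$$
\operatorname{cost}(X)=\sum_t\Big(g_t(x_t)+\sum_j\beta_j(x_{t,j}-x_{t-1,j})^+\Big).
$$

We assume that the optimal cost OPT is finite. Randomized algorithms face an oblivious adversary.

### Previous results

The best known ratio for general $d$ is $2d+1+\varepsilon$, or $2d+1$ when the functions do not depend on time [1].

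In a companion paper [2], Albers and Quedenfeld prove a deterministic lower bound of $2d$. For a special case in which operating costs depend on neither load nor time, they give a deterministic $2d$-competitive algorithm and a randomized $\frac e{e-1}d$-competitive algorithm. For $d=1$, ratios $3$ (deterministic) and $2$ (randomized) are known [3]. We know of no earlier $o(d)$ upper bound for the problem.

A related problem is online set cover with $m$ sets. In the unweighted case, Korman [4] obtained the ratio $O(\mathrm{OPT}\log(m/\mathrm{OPT}))$, as reported in [5]. Together with the trivial ratio $m/\mathrm{OPT}$, this gives $O(\sqrt{m\log m})$. Doron-Arad and Naor [5] recently proved a randomized lower bound of $\Omega(\sqrt m)$.

### New results

**Theorem 1.** There is a randomized online algorithm whose expected cost is at most $416\sqrt d\cdot\mathrm{OPT}$ on every instance.

The schedule is always integral and feasible. The bound has no additive term and does not depend on $T$, the $m_j$ or the cost functions.

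**Theorem 2.** Let $d\ge256$ and $k=\lfloor\sqrt d/16\rfloor$. Every randomized online algorithm has competitive ratio at least $k^2/(4k+8)=\Omega(\sqrt d)$. This holds even if $m_j=\beta_j=1$, the cost functions are time-independent, and an additive constant is allowed.

Thus **the randomized competitive ratio is $\Theta(\sqrt d)$ in both models studied in [1]**. The proof of Theorem 1 also closes the gap for set cover.

**Corollary 3.** Weighted online set cover with $m$ sets has a randomized $O(\sqrt m)$-competitive algorithm.

The constant in Theorem 1 is not optimized, so it beats $2d+1$ only for large $d$. A short separate argument improves the main bound of [1] for every $d$.

**Theorem 4.** For time-dependent costs, there are a deterministic $(2d+1)$-competitive algorithm and a randomized $(\frac e{e-1}d+1)$-competitive algorithm.

The algorithm of Theorem 1 minimizes over exponentially many candidates, and we make no efficiency claim. Already for set cover, every algorithm with $\operatorname{poly}(m)$ memory has ratio $\Omega(m/\log m)$ [5]. We do not close the deterministic gap between $2d$ and $2d+1$.

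### Ideas and their sources

As in [1], we keep enough servers active to dominate a best solution for the input seen so far. We choose that solution under randomly perturbed prices, as in "follow the perturbed leader" [6, 7]. We analyze it by fixing all perturbations but one, as in the isolation lemma [8]. Our epochs resemble the interval model for parking permits [9].

The main new ingredient is to measure the age of a purchase by the cost that the candidate solution itself has incurred since making it. Old purchases are easy to pay for. A surcharge prevents a candidate from holding too many young purchases, and this makes the perturbed leader stable.

The combinatorial part of Theorem 2 follows the construction of [5]. What we add is an encoding of it by a scalar load and fixed convex functions. All proofs below are self-contained.

## 2. Monotone costs and epochs

Put $l_{t,j}=f_{t,j}(0)$ and $h_t(x)=g_t(x)-\sum_j l_{t,j}x_j$. For convex nondecreasing $f$ and fixed $y\ge0$, the quantity $x(f(y/x)-f(0))$ is nonnegative and nonincreasing in $x$. Therefore:

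$$
h_t\text{ takes values in }[0,\infty],\text{ is nonincreasing in each coordinate, and }h_t(m_1,\dots,m_d)<\infty. \tag{1}
$$

Write $\operatorname{cost}(X)=H(X)+M(X)$, where

$$
H(X)=\sum_t h_t(x_t),\qquad M(X)=\sum_jM_j(X),\qquad M_j(X)=\sum_t\big(l_{t,j}x_{t,j}+\beta_j(x_{t,j}-x_{t-1,j})^+\big).
$$

Our upper bounds hold for arbitrary idle costs $l_{t,j}\ge0$ and arbitrary functions $h_t$ satisfying (1).

For each type $j$ separately, we partition time online into intervals called *epochs*. When the type is clear, write $l(I)=\sum_{t\in I}l_{t,j}$. Slot 1 starts an epoch. Each later slot $t$ joins the current epoch $I$ if $l(I)+l_{t,j}\le\beta_j$, and starts a new epoch otherwise. Epochs of different types are distinct objects.

An epoch with $l(I)>\beta_j$ consists of a single slot. Hence its *price*

$$
c_I=\max\{\beta_j,l(I)\}
$$

is always known in its first slot. For a schedule $X$ and an epoch $I$ of type $j$, let $n_I(X)=\max_{t\in I}x_{t,j}$.

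**Lemma 5.**

(a) If $x_{t,j}$ is nondecreasing within each epoch of type $j$, for every $j$, then $M(X)\le2\sum_Ic_In_I(X)$.

(b) Every schedule satisfies $\sum_Ic_In_I(X)\le2M(X)$.

*Proof.* (a) During $I$, type $j$ pays at most $\beta_jn_I(X)$ for switching and at most $l(I)n_I(X)$ in idle cost.

(b) For each $j$ and each $i\in[m_j]$, call a maximal interval $J$ on which $x_{t,j}\ge i$ a *run*. Then $M(X)$ is the sum of $\beta_j+l(J)$ over all runs. Each epoch $I$ meets at least $n_I(X)$ runs of its type.

Suppose a run $J$ meets the consecutive epochs $I_1,\dots,I_n$ of its type. For $a\in\{1,n\}$, we have $c_{I_a}\le\beta_j+l(I_a\cap J)$. For $1<a<n$, the rule that ended $I_a$ shows that $c_{I_a}$ is at most $l(I_a)$ plus the idle cost of the first slot of $I_{a+1}$. All these slots lie in $J$. Hence $\sum_ac_{I_a}\le2\beta_j+2l(J)$. Summing over runs proves the claim. ∎

## 3. The algorithm

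### Items and plans

An *item* is a pair $s=(I,r)$, where $I$ is an epoch of some type $j$ and $r\in\{0,\dots,\lceil\log_2m_j\rceil\}$. It provides $\min\{2^r,m_j\}$ servers of type $j$ during $I$. Its *weight* is $w_s=2^rc_I$, and $b_s$ denotes the first slot of $I$.

The following finite sets are known in slot $t$:

- $N_t$, the items with $b_s\le t$;
- $L_t$, the *live* items, whose epoch contains $t$;
- $E_t$, the *expiring* items, whose epoch ended with slot $t-1$.

For the analysis, add a slot $T+1$ with $N_{T+1}=N_T$, $L_{T+1}=\emptyset$, $E_{T+1}=L_T$ and $h_{T+1}=0$.

A *plan* is any set $S$ of items, and $w(S)$ is its total weight. In slot $t$, a plan defines a configuration: for each type, take the largest number of servers provided by an item of $S\cap L_t$, or zero if there is none. Let $h_t(S)$ be the value of $h_t$ at this configuration.

### The account of a plan

Define

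$$
\psi(0)=\infty,\qquad \psi(a)=a^{-1/2}\ \text{ for }0<a<1,\qquad \psi(a)=0\ \text{ for }a\ge1.
$$

This function is nonincreasing and right-continuous, and $\int_0^\infty\psi=2$.

Each plan has a deterministic *account* $Y_t(S)$. Set $Y_0(S)=0$, and for $t\ge1$ put

$$
\bar Y_t(S)=Y_{t-1}(S)+h_t(S)+w(S\cap E_t).
$$

If this is infinite, let $Y_t(S)=\infty$. Otherwise let $Y_t(S)$ be the least $y\ge\bar Y_t(S)$ such that

$$
\sum_{s\in S\cap L_t}\psi\Big(\frac{y-Y_{b_s-1}(S)}{d\,w_s}\Big)\le\sqrt d. \tag{2}
$$

The least such $y$ exists by the properties of $\psi$. We call $Y_t(S)-\bar Y_t(S)$ the *surcharge*. The account is nondecreasing in $t$, and $Y_t(S)$ depends only on $S\cap N_t$ and the input up to slot $t$.

If $Y_t(S)$ is finite, define the *age* of $s\in S\cap L_t$ as

$$
a_t(s,S)=\frac{Y_t(S)-Y_{b_s-1}(S)}{d\,w_s}.
$$

By (2), all ages are positive and

$$
\sum_{s\in S\cap L_t}\psi(a_t(s,S))\le\sqrt d. \tag{3}
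$$

### Following the perturbed leader

When an item $s$ appears, draw an independent random variable $Z_s\in[0,1]$ with $\Pr[Z_s\le z]=z^3$. The *score* of a plan is

$$
V_t(S)=Y_t(S)+\sqrt d\sum_{s\in S}w_sZ_s.
$$

> **Algorithm.** In slot $t$, compute the *leader* $S_t$, a plan $S\subseteq N_t$ of minimum score $V_t(S)$. Buy all items of $S_t\cap L_t$ not already bought. For each type, activate the largest number of servers provided by a bought live item, or zero if there is none.

The plan $N_t$ has a finite account at time $t$, by (1). Hence $h_t(S_t)<\infty$. The algorithm's configuration dominates that of $S_t$, so it is feasible.

Ties are broken by a fixed rule. Ties between finite scores have probability zero, and we ignore them in the analysis.

## 4. Proof of Theorem 1

Let $C_t=V_t(S_t)$, with $C_0=0$, and put $C=C_{T+1}$. For every plan $S$, we have $C_u\le V_u(S\cap N_u)\le V_u(S)$. Taking $S=S_t$ gives

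$$
C_t-C_u\ \ge\ Y_t(S_t)-Y_u(S_t)\ \ge\ 0\qquad(0\le u\le t\le T+1). \tag{4}
$$

Applying this with $u=t-1$ and summing, we obtain

$$
\sum_{t=1}^{T+1}\big(h_t(S_t)+w(S_t\cap E_t)\big)\le C. \tag{5}
$$

We first compare $C$ with an offline schedule. We then show that the algorithm's expected cost is at most $26\,\mathbb E C$.

### 4.1 The final score

**Lemma 6.** For every schedule $X$ of finite cost and every outcome of the perturbations,

$$
C\le H(X)+16\sqrt d\,M(X).
$$

*Proof.* Let $S$ contain the item $(I,\lceil\log_2n_I(X)\rceil)$ for each epoch with $n_I(X)\ge1$. Then $h_t(S)\le h_t(x_t)$ for $t\le T$, and $w(S)\le4M(X)$ by Lemma 5(b).

To bound the surcharges of $S$, define

$$
\Psi(y)=\sum_{s\in S:\ Y_{b_s-1}(S)\le y}\psi\Big(\frac{y-Y_{b_s-1}(S)}{d\,w_s}\Big).
$$

Its integral over $[0,\infty)$ is $2d\,w(S)$. The intervals $[\bar Y_t(S),Y_t(S))$ are pairwise disjoint. On each of them (2) fails, so $\Psi>\sqrt d$ there. Their total length, which is the total surcharge, is therefore at most $2\sqrt d\,w(S)$.

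Each item expires once, and $Z_s\le1$. Hence

$$
C\le V_{T+1}(S)\le H(X)+(1+2\sqrt d+\sqrt d)\,w(S)\le H(X)+16\sqrt d\,M(X).\qquad∎
$$

### 4.2 Three kinds of purchases

For an epoch $I=[b,b']$, let $\Delta_I=C_{b'}-C_{b-1}$. The epochs of each type partition $[T]$, so

$$
\sum_I\Delta_I=d\,C_T\le d\,C. \tag{6}
$$

Call an item $s$ of epoch $I$ *cheap* if $d\,w_sZ_s^2\le\Delta_I$. Say that $s$ is *dropped at* $t\le T$ if

$$
s\in S_t\cap L_t,\qquad s\notin S_{t+1},\qquad Z_s^2>a_t(s,S_t).
$$

**Lemma 7.** Every bought item is cheap, is dropped at some time, or belongs to $S_t\cap E_t$ for some $t\le T+1$.

*Proof.* Let $s$ be a bought item of epoch $I$, and let $t$ be the last slot with $s\in S_t\cap L_t$.

If $s\in S_{t+1}$, then $s\notin L_{t+1}$, so $s\in S_{t+1}\cap E_{t+1}$. If $s\notin S_{t+1}$ and $s$ is not dropped at $t$, then (4) gives

$$
d\,w_sZ_s^2\le Y_t(S_t)-Y_{b_s-1}(S_t)\le C_t-C_{b_s-1}\le\Delta_I.
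$$

So $s$ is cheap. ∎

Items of the third kind are paid for by (5). The next two lemmas handle the others.

**Lemma 8.** The expected total weight of the cheap items is at most $9\,\mathbb EC$.

*Proof.* Fix an item $s$ of epoch $I=[b,b']$, and condition on all perturbations other than $Z_s$. The value $C_{b-1}$ does not depend on $Z_s$, and $C_{b'}$ is nondecreasing in $Z_s$. The variable $U=Z_s^3$ is uniform on $[0,1]$. Thus

$$
\varphi(U)=\min\Big\{1,\Big(\frac{\Delta_I}{d\,w_s}\Big)^{3/2}\Big\}
$$

defines a nondecreasing function $\varphi:[0,1]\to[0,1]$. The item is cheap exactly when $U$ lies in $A=\{u:\varphi(u)\ge u\}$.

Clearly $\int_0^1\varphi\ge\int_Au\,du$. For $v\in A$, monotonicity gives $\varphi\ge v$ on $[v,1]$. Therefore also

$$
\int_0^1\varphi=\int_0^1\Pr[\varphi(U)\ge v]\,dv\ge\int_A(1-v)\,dv.
$$

Adding the two inequalities gives $\Pr[U\in A]\le2\int_0^1\varphi$. After removing the conditioning,

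$$
\Pr[s\text{ is cheap}]\le2\,\mathbb E\min\Big\{1,\Big(\frac{\Delta_I}{d\,w_s}\Big)^{3/2}\Big\}. \tag{7}
$$

We claim that for $D\ge0$ and $c>0$,

$$
\sum_{w\in\{2^rc\,:\,r\in\mathbb Z\}}w\min\{1,(D/w)^{3/2}\}\le(3+\sqrt2)D. \tag{8}
$$

This is trivial for $D=0$. Otherwise, let $\rho D$ be the largest such $w$ that is at most $D$, so $\rho\in(1/2,1]$. Summing two geometric series shows that the left side equals

$$
D\big(2\rho+(1+\sqrt2)\rho^{-1/2}\big).
$$

The bracket is convex in $\rho$ and equals $3+\sqrt2$ at both $\rho=1/2$ and $\rho=1$. This proves (8).

By (7) and (8) with $D=\Delta_I/d$, the cheap items of $I$ have expected weight at most $2(3+\sqrt2)\,\mathbb E\Delta_I/d\le9\,\mathbb E\Delta_I/d$. Sum over epochs using (6). ∎

**Lemma 9.** The expected total weight of the dropped items is at most $3\,\mathbb EC$.

*Proof.* Fix $t\le T$ and $s\in L_t$. We show that

$$
w_s\Pr[s\text{ is dropped at }t]\le\frac3{\sqrt d}\,\mathbb E\Big[\mathbf 1_{\{s\in S_t\}}\,\psi(a_t(s,S_t))\,(C_{t+1}-C_t)\Big], \tag{9}
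$$

where the expression inside the expectation is zero if $s\notin S_t$.

Condition on all perturbations other than $z=Z_s$, and put $\tau=\sqrt d\,w_s$. Minimizing separately over plans with and without $s$ gives

$$
C_u(z)=\min\{F_u+\tau z,\ G_u\}\qquad(u=t,t+1),
$$

where $F_u<\infty$ and $G_u\le\infty$ do not depend on $z$. Hence there are $p,q\in[0,1]$ such that, up to null events,

$$
s\in S_t\iff z<q,\qquad\quad s\in S_{t+1}\iff z<p.
$$

If $p\ge q$, the conditional probability of a drop is zero, while the right side of (9) is nonnegative. So assume $p<q$.

For $z<q$, the leader $S_t$ is the best plan containing $s$. This plan does not depend on $z$. Accounts are deterministic, so $a=a_t(s,S_t)>0$ is constant on this range.

The function $\delta(z)=C_{t+1}(z)-C_t(z)$ is continuous, and it is nonnegative by (4). It is constant on $[0,p]$ and has slope $-\tau$ on $[p,q]$. Thus, for $z\le q$,

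$$
\delta(z)\ge\tau\,(q-\max\{p,z\})=\tau\int_p^q\mathbf 1_{\{z\le v\}}\,dv.
$$

Taking the expectation over $Z_s$ yields

$$
\mathbb E\big[\mathbf 1_{\{Z_s<q\}}\delta(Z_s)\big]\ge\tau\int_p^qv^3\,dv.
$$

For $v\in[0,1]$, we have $\mathbf 1_{\{v^2>a\}}\le v\,\psi(a)$. Therefore

$$
\Pr[s\text{ is dropped at }t]=\int_p^q3v^2\,\mathbf 1_{\{v^2>a\}}\,dv\le3\psi(a)\int_p^qv^3\,dv.
$$

The last two displays prove (9) conditionally, and hence unconditionally.

Now sum (9) over $s\in L_t$ and apply (3) to $S_t$. The expected weight dropped at $t$ is at most $3\,\mathbb E[C_{t+1}-C_t]$. Summing over $t$ proves the lemma. ∎

### 4.3 Completing the proof

Let $B$ be the set of bought items and $X^{\rm alg}$ the algorithm's schedule. Its server counts are nondecreasing within epochs, so Lemma 5(a) gives $M(X^{\rm alg})\le2w(B)$. Monotonicity gives $H(X^{\rm alg})\le\sum_th_t(S_t)$.

By Lemmas 7–9 and (5),

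$$
\begin{aligned}
\mathbb E\operatorname{cost}(X^{\rm alg})
&\le\mathbb E\sum_t\big(h_t(S_t)+2w(S_t\cap E_t)\big)+2(9+3)\,\mathbb EC\\
&\le26\,\mathbb EC.
\end{aligned}
$$

Lemma 6 now shows that, for every schedule $X$,

$$
\mathbb E\operatorname{cost}(X^{\rm alg})\le26\,H(X)+416\sqrt d\,M(X).
$$

Taking $X$ optimal proves Theorem 1. ∎

*Proof of Corollary 3.* Use one type per set, with $m_j=1$, $l_{t,j}=0$ and $\beta_j$ equal to the set's weight. Sets of weight zero are bought at the start. Let $h_t(x)=0$ if the chosen sets cover the $t$-th element, and $h_t(x)=\infty$ otherwise.

These functions satisfy (1), and the offline optimum is the minimum weight of a cover. Each type has a single epoch, so the algorithm never discards a set. It is therefore an online set cover algorithm, and the bound above applies. ∎

## 5. Proof of Theorem 2

Let $k=\lfloor\sqrt d/16\rfloor\ge1$ and $m_j=\beta_j=1$. We identify the servers with $[d]$. The expanding family and the random halving below follow Doron-Arad and Naor [5].

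### An expanding family

**Lemma 10.** There are nonempty sets $A_1,\dots,A_{2^k}\subseteq[d]$, each of size at most $k$, such that any $n\le k$ of them with distinct indices have a union of size at least $nk/2$.

*Proof.* Form each set from $k$ independent uniform draws from $[d]$. Fix $n\le k$ indices and reveal their $nk$ draws in order. Each draw repeats an earlier value with conditional probability at most $k^2/d\le1/256$.

If the union has size below $nk/2$, more than half of the draws are repeats. This has probability at most $2^{nk}256^{-nk/2}=8^{-nk}$. There are at most $2^{nk}$ choices of indices. The total failure probability is thus at most $\sum_{n\ge1}4^{-nk}<1$. ∎

### Encoding requests by loads

List the nonempty subsets of $[d]$ as $R_1,\dots,R_N$. Put

$$
Q=kdN^2(2d)^N,\qquad \ell=\frac1{k^2NdQ^N}.
$$

Every server has capacity $(2d)^N$. Server $j$ has the time-independent, convex, nondecreasing cost function

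$$
f_j(z)=\ell+\sum_{n:\ j\notin R_n}Q^{\,n-N}\big(z-(2d)^{n-1}\big)^+.
$$

To *request* $R_n$ means to present the load $(2d)^n$ for $dQ^{N-n}$ consecutive slots. A schedule *misses* the request if no server of $R_n$ is active in any of these slots. Requests have two properties.

**(P1) Missing a request costs at least $d$.** In each slot, some server outside $R_n$ has load at least $(2d)^n/d=2(2d)^{n-1}$. It therefore costs at least $Q^{n-N}$ per slot.

**(P2) Any server $j\in R_n$ can serve the whole request at cost at most $1/(kN)$, apart from its idle cost.** At load $(2d)^n$, only terms with index below $n$ contribute to the sum defining $f_j$. They total at most $NQ^{n-1-N}(2d)^N$ per slot. Over the whole request, this is at most $dN(2d)^N/Q=1/(kN)$.

### A random trial

Let $K_0=[2^k]$. For $r=0,\dots,k-1$, let $K_{r+1}$ be a uniformly random half of $K_r$.

A *trial* begins with a pause of $d/\ell$ slots of zero load. Rounds $r=0,\dots,k-1$ follow. Round $r$ requests, in a fixed order, every set $R_n$ that intersects all $A_i$ with $i\in K_r$.

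**Offline cost.** Let $K_k=\{i\}$. Keep all servers off during the pause, and keep $A_i$ active during the rounds. The set $A_i$ intersects every request.

There are at most $kN$ requests, occupying at most $kNdQ^N$ slots. Switching costs at most $k$. The idle cost is at most $1$ by the choice of $\ell$, and the remaining cost is at most $1$ by (P2). So the trial costs at most $k+2$.

**Online cost.** Fix a deterministic algorithm and any history before the trial. If it misses a request in rounds $0,\dots,r$, put $B_r=[d]$. Otherwise let $B_r$ be the set of servers active at some time in these rounds. Then $B_0\subseteq\dots\subseteq B_{k-1}$.

The algorithm pays at least $|B_{k-1}|$ in the trial. Indeed, it pays at least $d$ if it misses a request, or if it has an active server in every slot of the pause. In the remaining case, all servers are off at some point of the pause, so every server of $B_{k-1}$ is powered up during the trial.

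The set $B_r$ intersects every request of round $r$. It must therefore contain some $A_i$ with $i\in K_r$, since otherwise $[d]\setminus B_r$ would be one of those requests. Let $i_r$ be the least such index.

The index $i_r$ is determined by $K_0,\dots,K_r$, so $\Pr[i_r\notin K_{r+1}]=1/2$. The indices $i_r$ for which this event occurs are distinct. There are at most $k$ of them, and their expected number is $k/2$. Lemma 10 gives

$$
\mathbb E|B_{k-1}|\ge k^2/4.
$$

**Repetition.** Concatenate $n$ independent trials, padding the end with zero loads to a fixed horizon. Every deterministic algorithm has expected cost at least $nk^2/4$. By averaging, so does every randomized algorithm. On the other hand, $\mathrm{OPT}\le n(k+2)$ always holds.

A guarantee $\mathbb E\operatorname{cost}\le\rho\,\mathrm{OPT}+\alpha$, with $\alpha$ independent of the load sequence, therefore implies $nk^2/4\le\rho n(k+2)+\alpha$. Letting $n\to\infty$ proves Theorem 2. ∎

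## 6. Proof of Theorem 4

Let $X^t$ be an optimal schedule for the first $t$ slots, chosen by a fixed rule. Let $W_t$ be its cost, with $W_0=0$, and let $y_t=x^t_t$ be its last configuration. The first $u$ slots of $X^t$ cost at least $W_u$, so its slots after $u$ cost at most $W_t-W_u$.

As in [1], our algorithms maintain $x_t\ge y_t$. This ensures feasibility and gives

$$
H(X^{\rm alg})\le\sum_th_t(y_t)\le\sum_t(W_t-W_{t-1})=\mathrm{OPT}. \tag{10}
$$

**Lemma 11.** For every type $j$ and time $t$, there is a sequence $\xi=(\xi_1,\dots,\xi_t)$ of type-$j$ server counts such that $\xi_u\ge y_{u,j}$ for all $u\le t$ and $M_j(\xi)\le W_t$.

*Proof.* We use induction on $t$. If $x^t_{u,j}\ge y_{u,j}$ for all $u\le t$, take the $j$-th coordinate of $X^t$.

Otherwise, let $u<t$ be the last slot with $x^t_{u,j}<y_{u,j}$. Take the sequence for time $u$ and append $x^t_{u+1,j},\dots,x^t_{t,j}$. Since $\xi_u\ge y_{u,j}>x^t_{u,j}$, the switching cost at the junction is no larger than in $X^t$. The total cost is at most $W_u+(W_t-W_u)=W_t$. ∎

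Say that server $i$ of type $j$ is *needed* in slot $t$ if $y_{t,j}\ge i$. Fix $\theta\in[0,1]$. The algorithm keeps this server active in slot $t$ exactly when it was needed in some slot $u\le t$ with

$$
\sum_{v=u+1}^tl_{v,j}\le\theta\beta_j.
$$

This is an online rule. The active servers of each type form an initial segment, so $M_j$ is the sum of the individual servers' costs.

We compare the algorithm with the sequence $\xi$ of Lemma 11 for $t=T$, in which server $i$ is active when $\xi_u\ge i$. A server that is never needed costs the algorithm nothing. For any other server, split the cost into three parts.

- In slots where the server is needed, both schedules pay the same idle cost.
- For the first power-up and the time after the last need, the algorithm pays at most $(1+\theta)\beta_j$. The sequence $\xi$ pays at least $\beta_j$.
- Consider a gap of total idle cost $L$ between consecutive needs, including any power-up at its end. The sequence $\xi$ pays at least $\min\{L,\beta_j\}$. The algorithm pays $L$ if $L\le\theta\beta_j$, and at most $(1+\theta)\beta_j$ otherwise.

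With $\theta=1$, we obtain $M_j(X^{\rm alg})\le2M_j(\xi)\le2\,\mathrm{OPT}$.

For the randomized algorithm, draw $\theta$ with the ski-rental density $e^\theta/(e-1)$ of Karlin et al. [10]. Put $a=\min\{1,L/\beta_j\}$. The expected cost of a gap is at most

$$
\frac{\beta_j}{e-1}\Big(\int_0^a(1+\theta)e^\theta\,d\theta+a(e-e^a)\Big)=\frac e{e-1}\min\{L,\beta_j\}.
$$

Also $\mathbb E[1+\theta]=\frac e{e-1}$. Hence $\mathbb E M_j(X^{\rm alg})\le\frac e{e-1}\mathrm{OPT}$.

Summing over the $d$ types and adding (10) proves both claims. ∎
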